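\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\KN}{\mathrm{KN}}
\newcommand{\one}{\mathbf{1}}

\title{Stability for the chromatic threshold of cliques\\ via a vertex of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The chromatic threshold of $K_r$ is $\frac{2r-5}{2r-3}$. Kim, Liu, Shangguan, Wang, Wu, and Xue proved that an $n$-vertex $K_r$-free graph with minimum degree $(\frac{2r-5}{2r-3}-o(1))n$ and unbounded chromatic number resembles Hajnal's construction at two scales. It consists of $r-1$ independent sets of prescribed sizes, almost completely joined to each other, and of $o(n)$ further vertices that map homomorphically to a Kneser graph $\KN(m,(\frac12-o(1))m)$ with $m=O(\log n)$.

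We give a short, self-contained proof of this theorem. The main point is that the whole structure follows from the existence of a single vertex of degree at least $(\frac{2r-4}{2r-3}-o(1))n$. We use neither Szemer\'edi's regularity lemma nor the Andr\'asfai--Erd\H{o}s--S\'os theorem. The proof also turns the square-root error terms into linear ones, and it needs only a single-exponential lower bound on the chromatic number.
\end{abstract}

\section{Introduction}

Forbidding a clique does not bound the chromatic number of a graph. By a theorem of Erd\H{o}s \cite{Erdos}, even forbidding all short cycles does not. Erd\H{o}s and Simonovits \cite{ES} asked how this changes when the minimum degree is linear in the number of vertices. Their question leads to the \emph{chromatic threshold} $\delta_\chi(H)$, the infimum of those $d$ for which the $H$-free graphs $G$ with $\delta(G)\ge d|V(G)|$ have bounded chromatic number. Thomassen \cite{Thomassen} proved that $\delta_\chi(K_3)=\frac13$, matching a construction of Hajnal. The formula $\delta_\chi(K_r)=\frac{2r-5}{2r-3}$ is due to Goddard and Lyle \cite{GL} and to Nikiforov \cite{Nikiforov}, and the case of general $H$ was settled by Allen, B\"ottcher, Griffiths, Kohayakawa, and Morris \cite{ABGKM}. Later developments are surveyed by Huang and Liu \cite{HL}.

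\subsection{Stability for the chromatic threshold of cliques}

The vertices of the \emph{Kneser graph} $\KN(m,b)$ are the $b$-subsets of an $m$-set, and its edges are the disjoint pairs. Hajnal's construction, extended to $K_r$, has two ingredients. A complete $(r-1)$-partite graph with part sizes in the ratio $2:\cdots:2:1$ occupies almost all vertices and supplies the minimum degree. A Kneser graph $\KN(m,(\frac12-o(1))m)$ on the remaining vertices supplies the chromatic number, by Lov\'asz's theorem \cite{Lovasz}.

The main theorem of Kim, Liu, Shangguan, Wang, Wu, and Xue \cite{KLSWWX} says that both scales of this picture are forced. We write $K_t(n_1,\ldots,n_t)$ for a complete multipartite graph whose parts have sizes $n_1,\ldots,n_t$.

\begin{theorem}[{\cite[Theorem 1.1]{KLSWWX}}]\label{thm:main}
Fix $r\ge3$. Suppose that $G$ is an $n$-vertex $K_r$-free graph such that $\delta(G)\ge(\frac{2r-5}{2r-3}-o(1))n$ and $\chi(G)=\omega(1)$. Then $G$ differs in $o(n^2)$ edges from a copy of $K_{r-1}(\frac{2n}{2r-3},\ldots,\frac{2n}{2r-3},\frac{n}{2r-3})$, and $V(G)$ splits into sets $A,B_1,\ldots,B_{r-1}$ such that
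\begin{itemize}
\item[\rm(i)] $|A|=o(n)$, each of $B_1,\ldots,B_{r-2}$ has size $(\frac{2}{2r-3}\pm o(1))n$, and $B_{r-1}$ has size $(\frac{1}{2r-3}\pm o(1))n$;
\item[\rm(ii)] the sets $B_1,\ldots,B_{r-1}$ are independent;
\item[\rm(iii)] $G[A]$ has chromatic number $\omega(1)$, has fractional chromatic number at most $2+o(1)$, and is homomorphic to $\KN(m,(\frac12-o(1))m)$ for some $m=O(\log n)$.
\end{itemize}
\end{theorem}

The only earlier proof we know is the original one. It first obtains an approximate partition, for every $H$ with $\chi(H)=r$ and $\delta_\chi(H)=\frac{2r-5}{2r-3}$. This stage uses the regularity and counting lemmas, two lemmas from \cite{ABGKM}, and the Andr\'asfai--Erd\H{o}s--S\'os theorem \cite{AES}. For cliques, the exceptional vertices are then redistributed. Finally, each component of $G[A]$ is matched with a part $B_i$ in which its adjacent vertices have disjoint neighborhoods.

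We prove Theorem~\ref{thm:main} directly, with no tools beyond the spectral theorem for symmetric matrices, the Cauchy--Schwarz inequality and the union bound. There are three steps.
\begin{itemize}
\item \emph{One vertex.} Since $\chi(G)$ is large, some edge $xy$ has few copies of $K_{r-1}$ inside $N(x)\cup N(y)$. Counting the edges that leave this set gives a vertex $w$ of degree at least $(\frac{2r-4}{2r-3}-o(1))n$.
\item \emph{The large parts.} Take any copy of $K_{r-1}$ through $w$. The common neighborhoods of its $(r-2)$-subsets are disjoint independent sets, and they already have the required sizes.
\item \emph{The small part.} Once these sets have been enlarged greedily, the common neighborhood of a random $K_{r-2}$ across $B_1,\ldots,B_{r-2}$ is an independent set that contains each leftover vertex with probability at least $\frac12-o(1)$.
\end{itemize}

The argument also gives better bounds, which are stated in Theorem~\ref{thm:precise}. If the minimum degree is at most $\beta n$ below the threshold, our error terms are $O_r(\beta)$, in place of $O_r(\sqrt\beta)$ in \cite{KLSWWX}. The chromatic number only has to exceed $\exp(O_r(\beta^{-2}\ln\frac1\beta))$, in place of a tower-type constant. Also, the quantitative theorem in \cite{KLSWWX} takes $m=\beta^{-1}\ln n$, whereas we obtain Theorem~\ref{thm:main} even with $m=\lceil\ln n\rceil$. We do not treat the results of \cite{KLSWWX} on forbidden graphs other than cliques.

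\subsection{Related arguments}

Above the threshold, proofs that avoid Szemer\'edi's lemma are known; see Oberkampf and Schacht \cite{OS} and Bourneuf, Charbit, and Thomass\'e \cite{BCT}. The latter paper is the closest to our first step. To color dense regular $K_r$-free graphs, its authors cluster the vertices with respect to the common neighborhoods of $(r-2)$-cliques. For $r=3$, revisiting an argument of O'Rourke, they examine $N(x)\cup N(y)$ for an edge $xy$ inside a cluster.

Their clusters come from VC-theory. Ours come from Lemma~\ref{lem:cluster}, a version of the weak regularity principle of Frieze and Kannan \cite{FK} that is close to its metric form due to Lov\'asz and Szegedy \cite{LS}. Its proof, which discards small eigenvalues, is standard, and we include it in full.

Two ideas in the third step come from \cite{KLSWWX}: using common neighborhoods as the classes of a fractional coloring (Theorem 6.2 there), and sampling logarithmically many colors (Lemma 4.7 there). The adjustment of set sizes at the end of Lemma~\ref{lem:kneser} is in the spirit of Stahl's homomorphism from $\KN(m,b)$ to $\KN(m-2,b-1)$ \cite{Stahl}.

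\paragraph{Structure of this paper.} Section~\ref{sec:prelim} fixes notation and finds the edge $xy$. Section~\ref{sec:stability} states and proves the quantitative form of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} We write $[t]=\{1,\ldots,t\}$, and $\one_X$ is the indicator vector of a set $X$. For a set or tuple $S$ of vertices, $N(S)$ consists of the vertices adjacent to every member of $S$. A vertex $v$ \emph{misses} each vertex outside $N(v)$, including $v$ itself. An \emph{ordered $t$-clique} is a $t$-tuple of pairwise adjacent vertices. In a $K_r$-free graph, $N(Q)$ is independent for every $(r-2)$-clique $Q$.

We write $H\to\KN(m,b)$ if the vertices of $H$ can be given $b$-subsets of $[m]$ so that the ends of each edge get disjoint sets. The \emph{fractional chromatic number} $\chi_f(H)$ is the infimum of $m/b$ over all such pairs with $b\ge1$. If a random independent set $I$ contains each vertex of $H$ with probability at least $p>0$, then $\chi_f(H)\le1/p$. We need this familiar fact only for distributions with rational probabilities. In that case $I$ is uniform on a list $I_1,\ldots,I_m$ with repetitions, and we give $v$ any $\lceil pm\rceil$ of the indices $j$ with $v\in I_j$.

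\subsection{Auxiliary results}

Neither lemma below involves a degree condition.

\begin{lemma}\label{lem:cluster}
Let $k\in\mathbb N$, and let $F_1,\ldots,F_t$ be subsets of a set $V$ of size $n\ge k^2$. The subsets of $V$ can be colored with at most $(2k+1)^{k^2}$ colors so that any two sets $X,Y$ of the same color satisfy
\[
\sum_{j=1}^t\big|\langle\one_{F_j},\one_X-\one_Y\rangle\big|\le\frac{2tn}{k}.
\]
\end{lemma}

\begin{proof}
The matrix $\sum_j\one_{F_j}\one_{F_j}^{\mathsf T}$ is positive semidefinite and has trace at most $tn$. Let $\lambda_1\ge\cdots\ge\lambda_n\ge0$ be its eigenvalues, with orthonormal eigenvectors $z_1,\ldots,z_n$. Then $\sum_i\lambda_i\le tn$, so $\lambda_i\le tn/k^2$ for $i>k^2$.

Color $X\subseteq V$ by the list of integers $\lfloor k\langle\one_X,z_i\rangle/\sqrt n\rfloor$ for $i\in[k^2]$, each of which lies in $[-k,k]$. If $X$ and $Y$ have the same color, then $h=\one_X-\one_Y$ satisfies $\langle h,z_i\rangle^2\le n/k^2$ for $i\le k^2$. As $\|h\|^2\le n$,
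\[
\sum_{j=1}^t\langle\one_{F_j},h\rangle^2=\sum_{i=1}^n\lambda_i\langle h,z_i\rangle^2\le tn\cdot\frac n{k^2}+\frac{tn}{k^2}\cdot n=\frac{2tn^2}{k^2}.
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

In a $K_r$-free graph, no neighborhood contains $K_{r-1}$. When the chromatic number is large, this remains nearly true for the union of the neighborhoods of some two adjacent vertices.

\begin{lemma}\label{lem:edge}
Let $r\ge3$ and $k\in\mathbb N$. Every $n$-vertex $K_r$-free graph $G$ with $\chi(G)>(2k+1)^{k^2}$ has an edge $xy$ such that $N(x)\cup N(y)$ contains at most $(r-1)(2n)^{r-1}/k$ ordered $(r-1)$-cliques.
\end{lemma}

\begin{proof}
Note that $n\ge\chi(G)>k^2$. Apply Lemma~\ref{lem:cluster} to the sets $N(Q)$, where $Q$ runs over the at most $n^{r-2}$ ordered $(r-2)$-cliques. Give each vertex the color of its neighborhood. This coloring is not proper, so for some edge $xy$ the vector $h=\one_{N(y)}-\one_{N(x)}$ satisfies $\sum_Q|\langle\one_{N(Q)},h\rangle|\le2n^{r-1}/k$.

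For real functions on $V(G)$, consider the symmetric multilinear form
\[
T(f_1,\ldots,f_{r-1})=\sum f_1(v_1)\cdots f_{r-1}(v_{r-1}),
\]
where the sum is over the ordered $(r-1)$-cliques $(v_1,\ldots,v_{r-1})$. If $f_1,\ldots,f_{r-2}$ take values in $[0,2]$, then summing over $v_{r-1}$ first gives
\begin{equation}\label{eq:swap}
|T(f_1,\ldots,f_{r-2},h)|\le2^{r-2}\sum_Q|\langle\one_{N(Q)},h\rangle|\le(2n)^{r-1}/k.
\end{equation}
Put $f=2\cdot\one_{N(x)}$ and $g=f+h=\one_{N(x)}+\one_{N(y)}$. Since $G$ is $K_r$-free, $T(f,\ldots,f)=0$. Replace $f$ by $g$ in one argument at a time. By symmetry, \eqref{eq:swap} bounds each change, so $T(g,\ldots,g)\le(r-1)(2n)^{r-1}/k$. The lemma follows because $g\ge\one_{N(x)\cup N(y)}$.
\end{proof}

\section{Stability for \texorpdfstring{$\delta_\chi(K_r)$}{cliques}}\label{sec:stability}

Here is the quantitative statement behind Theorem~\ref{thm:main}. The part sizes of the complete multipartite graph may be rounded up or down in any way that keeps their sum equal to $n$.

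\begin{theorem}\label{thm:precise}
Let $r\ge3$ and $0<\beta\le\frac1{100r^4}$, and put $k=\lceil(4r)^{r-1}/\beta\rceil$. Suppose that $G$ is an $n$-vertex $K_r$-free graph with
\[
\delta(G)\ge\Big(\frac{2r-5}{2r-3}-\beta\Big)n\qquad\text{and}\qquad\chi(G)>(2k+1)^{k^2}.
\]
Then $G$ differs in at most $5r^3\beta n^2$ edges from a copy of $K_{r-1}(\frac{2n}{2r-3},\ldots,\frac{2n}{2r-3},\frac n{2r-3})$, and $V(G)$ splits into sets $A,B_1,\ldots,B_{r-1}$ such that
\begin{itemize}
\item[\rm(i)] $|A|\le5r^3\beta n$, each of $B_1,\ldots,B_{r-2}$ has size $(\frac2{2r-3}\pm5r^2\beta)n$, and $B_{r-1}$ has size $(\frac1{2r-3}\pm5r^3\beta)n$;
\item[\rm(ii)] the sets $B_1,\ldots,B_{r-1}$ are independent;
\item[\rm(iii)] $\chi(G[A])\ge\chi(G)-r+1$, $\chi_f(G[A])\le2+25r^4\beta$, and $G[A]\to\KN(m,\lfloor(\frac12-\varepsilon)m\rfloor)$ for all $m\in\mathbb N$ and $\varepsilon\in(0,\frac12)$ with
\begin{equation}\label{eq:m}
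\Big(\frac{\varepsilon}{14r^4\beta}\Big)^{\varepsilon m}\ge n.
\end{equation}
\end{itemize}
\end{theorem}

To deduce Theorem~\ref{thm:main}, let $\beta\to0$ slowly enough that both hypotheses hold, and take $m=\lceil\ln n\rceil$ and $\varepsilon=2/\ln(1/\beta)$. For small $\beta$ we have $\varepsilon/(14r^4\beta)\ge\beta^{-1/2}$, so the left side of \eqref{eq:m} is at least $e^m\ge n$. Condition \eqref{eq:m} also holds for $\varepsilon=40r^4\beta$ and every $m\ge\beta^{-1}\ln n$. As $\beta\le\sqrt\beta/(10r^2)$, this choice recovers the explicit bounds of \cite[Theorem 4.1]{KLSWWX}.

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Put $\ell=\frac n{2r-3}$ and $\gamma=5r^2\beta$. The bound on $\beta$ gives $r\gamma n<\ell$, and $n\ge\chi(G)>k$ gives $\beta n\ge1$. The degree condition says that
\begin{equation}\label{eq:miss}
\text{every vertex misses at most $2\ell+\beta n$ vertices.}
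\end{equation}
In particular,
\begin{equation}\label{eq:common}
|N(S)|\ge\ell-(r-2)\beta n>0\qquad\text{whenever }|S|\le r-2.
\end{equation}

\paragraph{Step 1: one vertex of large degree.} We count the edges leaving the set given by Lemma~\ref{lem:edge}.

\begin{claim}\label{cl:vertex}
Some vertex $w$ has degree at least $(2r-4)\ell-4r^2\beta n$.
\end{claim}

\begin{proof}
Take the edge $xy$ from Lemma~\ref{lem:edge}, and put $U=N(x)\cup N(y)$, $W=V(G)\setminus U$ and $\rho=(r-1)\beta n$. Note that $2\rho\le\ell$. Since $(r-1)2^{r-1}(2r-3)^{r-2}\le(4r)^{r-1}\le\beta k$, the set $U$ contains at most $\beta n\ell^{r-2}$ ordered $(r-1)$-cliques.

A maximal clique in $N(x)\cap N(y)$ has at most $r-3$ vertices, and each vertex of $N(x)\cap N(y)$ is missed by one of them. Hence $|N(x)\cap N(y)|\le(r-3)(2\ell+\beta n)$, and so
\[
|U|\ge2\delta(G)-(r-3)(2\ell+\beta n)\ge(2r-4)\ell-\rho,\qquad|W|\le\ell+\rho.
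\]

Fix $u\in U$, and build an ordered clique $(v_1,\ldots,v_{r-1})$ in $U$ with $v_1=u$, one vertex at a time. For each of $v_2,\ldots,v_{r-2}$ there are at least $|U|-(r-3)(2\ell+\beta n)\ge2\ell-2\rho\ge\ell$ choices. For $v_{r-1}$ there are at least $\ell-(r-2)\beta n-|N(u)\cap W|$ choices, by \eqref{eq:common}. Summing over $u\in U$, we get
\[
\ell^{r-3}\Big(|U|\big(\ell-(r-2)\beta n\big)-e(U,W)\Big)\le\beta n\ell^{r-2}.
\]
As $|U|\ge\ell$, this yields $e(U,W)\ge|U|(\ell-\rho)>0$. Therefore some $w\in W$ has
\[
d(w)\ge|U|\,\frac{\ell-\rho}{\ell+\rho}\ge\big((2r-4)\ell-\rho\big)\Big(1-\frac{2\rho}\ell\Big)\ge(2r-4)\ell-(4r-7)\rho,
\]
and $(4r-7)\rho\le4r^2\beta n$.
\end{proof}

\paragraph{Step 2: the large parts.} By \eqref{eq:common}, we can extend $w$ to a clique $K=\{w_1,\ldots,w_{r-1}\}$ with $w_{r-1}=w$. Set
\[
B_i=N(K\setminus\{w_i\})\qquad\text{for }i\in[r-1].
\]
These sets are independent and pairwise disjoint, since an edge inside one of them or a vertex in two of them would create a $K_r$. For $i\in[r-2]$ we have $|B_i|\ge d(w)-(r-3)(2\ell+\beta n)$. So Claim~\ref{cl:vertex} and \eqref{eq:common} give
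\begin{equation}\label{eq:sizes}
|B_i|\ge2\ell+\beta n-\gamma n\quad\text{for }i\in[r-2],\qquad|B_{r-1}|\ge\ell+\beta n-\gamma n.
\end{equation}
As long as some uncovered vertex has no neighbor in some $B_i$, add it to that set. Let $A$ be the set of vertices left at the end. Then (ii) and \eqref{eq:sizes} hold, and \emph{every vertex of $A$ has a neighbor in every $B_i$}.

A vertex of $B_i$ misses all of $B_i$. By \eqref{eq:miss} and \eqref{eq:sizes}, it follows that $|B_i|\le2\ell+\beta n$ and that
\begin{equation}\label{eq:cross}
\text{for $i\in[r-2]$, each vertex of $B_i$ misses at most $\gamma n$ vertices outside $B_i$.}
\end{equation}
Subtracting the bounds \eqref{eq:sizes} from $n=(2r-3)\ell$ gives $|A|\le(r-1)\gamma n$ and $|B_{r-1}|\le\ell+(r-2)\gamma n$. This proves (i).

Let $n_1,\ldots,n_{r-1}$ be the rounded values of $2\ell,\ldots,2\ell,\ell$. Since $\beta n\ge1$, we have $|B_i|\ge n_i-\gamma n$. Put $\min\{|B_i|,n_i\}$ vertices of $B_i$ into the $i$th part of $K_{r-1}(n_1,\ldots,n_{r-1})$, and fill up the parts with the remaining vertices, of which there are at most $(r-1)\gamma n$. A pair on which this graph differs from $G$ either contains one of those remaining vertices or is a non-edge of $G$ between two different sets $B_i$. By \eqref{eq:cross}, there are at most $(r-1)\gamma n^2+\gamma n^2=5r^3\beta n^2$ such pairs.

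\paragraph{Step 3: the small part.} By (ii), $\chi(G[A])\ge\chi(G)-r+1$. Put $B=B_1\cup\cdots\cup B_{r-2}$ and $L=2\ell-(r-2)\gamma n$, so that $L>\ell+\gamma n$. By \eqref{eq:sizes} and \eqref{eq:cross},
\begin{equation}\label{eq:greedy}
|N(S)\cap B_i|\ge L\qquad\text{for all $i\in[r-2]$ and $S\subseteq B\setminus B_i$ with $|S|\le r-3$.}
\end{equation}

\begin{claim}\label{cl:half}
Every $v\in A$ satisfies $|B\setminus N(v)|\le\ell+\gamma n$.
\end{claim}

\begin{proof}
Relabel $B_1,\ldots,B_{r-2}$ so that $v$ misses the most vertices in $B_1$. By \eqref{eq:miss}, it then misses at most $\ell+\beta n/2<L$ vertices in each of $B_2,\ldots,B_{r-2}$. Starting from a neighbor of $v$ in $B_1$ and using \eqref{eq:greedy}, we can therefore build a clique $Q\subseteq N(v)$ with one vertex in each of $B_1,\ldots,B_{r-2}$.

The set $N(Q)$ avoids $B$ by (ii), and it avoids $N(v)$ because $G$ is $K_r$-free. Thus \eqref{eq:miss} and \eqref{eq:common} give $|B\setminus N(v)|\le2\ell+\beta n-|N(Q)|\le\ell+(r-1)\beta n\le\ell+\gamma n$.
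\end{proof}

Now choose a random clique $Q=(q_1,\ldots,q_{r-2})$ by picking each $q_i$ in turn uniformly from the vertices of $B_i$ adjacent to all of $q_1,\ldots,q_{i-1}$. The set $I=N(Q)\cap A$ is always independent. By \eqref{eq:greedy}, there are at least $L$ candidates at every step, so $\Pr[q_i\notin N(v)]\le|B_i\setminus N(v)|/L$ for each $v\in A$. By the union bound and Claim~\ref{cl:half},
\[
\Pr[v\in I]\ge1-\frac{\ell+\gamma n}{L}=\frac{\ell-(r-1)\gamma n}{L}\ge\frac{\ell-(r-1)\gamma n}{2\ell}\ge\frac12-\theta,
\]
where $\theta=r^2\gamma=5r^4\beta\le\frac1{20}$. Hence $\chi_f(G[A])\le2/(1-2\theta)\le2+5\theta=2+25r^4\beta$. Since $e\theta\le14r^4\beta$, Lemma~\ref{lem:kneser} below turns $I$ into the homomorphism required in (iii).
\end{proof}

\begin{lemma}\label{lem:kneser}
Let $n\ge2$, $m\in\mathbb N$ and $\theta,\varepsilon\in(0,\frac12)$ satisfy $(\varepsilon/(e\theta))^{\varepsilon m}\ge n$. Let $H$ be a graph on at most $n$ vertices, and suppose that a random independent set $I$ of $H$ contains each vertex with probability at least $\frac12-\theta$. Then $H\to\KN(m,b)$, where $b=\lfloor(\frac12-\varepsilon)m\rfloor$.
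\end{lemma}

\begin{proof}
Sample $I_1,\ldots,I_m$ independently from the distribution of $I$, and set $\phi(v)=\{j:v\in I_j\}$. For an edge $uv$, the sets $\phi(u)$ and $\phi(v)$ are disjoint, so each index lies in neither of them with probability at most $2\theta$. The probability that this happens for at least $s=\lceil2\varepsilon m\rceil$ indices is at most
\[
\binom ms(2\theta)^s\le\Big(\frac{2e\theta m}{s}\Big)^s\le\Big(\frac{e\theta}{\varepsilon}\Big)^{2\varepsilon m}\le n^{-2};
\]
here we used that the hypothesis forces $e\theta<\varepsilon$. As $H$ has fewer than $n^2$ edges, we can fix an outcome in which every edge $uv$ satisfies $|\phi(u)|+|\phi(v)|\ge(1-2\varepsilon)m\ge2b$.

We now bring every set to size $b$. If $\phi(v)$ is too large, delete its largest elements. If it is too small, add the largest elements of $[m]\setminus\phi(v)$. Consider an edge $uv$. If neither set grows, the two stay disjoint. Otherwise, say $|\phi(u)|=b-d$ with $d\ge1$, so that $|\phi(v)|\ge b+d$. Since $\phi(v)\subseteq[m]\setminus\phi(u)$, any element of $\phi(v)$ that is added to $\phi(u)$ is among the $d$ largest elements of $\phi(v)$, and so it is deleted from $\phi(v)$. Thus the new sets are again disjoint.
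\end{proof}

\end{document}
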